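\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ba}{{\bf a}}
\newcommand{\ha}{\hat{\bf a}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Analytic continuation of ratios of $A$-hypergeometric series]{A criterion for the
$p$-adic analytic continuation of ratios of $A$-hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adolphson and Sperber attached an $A$-hypergeometric series $\Phi$ to lattice points
$\ba_0,\dots,\ba_N$. For odd $p$ they continued $\Phi(\lambda)/\Phi(\lambda^p)$ $p$-adically to a
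domain $\D_+$, assuming that $\ba_0$ is the only interior lattice point of the convex hull. We give
a necessary and sufficient condition for this continuation, for every configuration and every prime:
a certain directed graph on the interior lattice points must have no closed path except at $\ba_0$.
The domain $\D_+$ then cannot be enlarged by adding a Zariski open set of residue classes. In
general, the least order of a linear Frobenius equation for $\Phi$ over the field of analytic
elements is the stable rank of the Hasse-Witt matrix.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$ and points $\ba_0,\dots,\ba_N$ of $\Z^n$, translated so that $\ba_0=0$. Write
$\Delta$ for the convex hull of $\ba_1,\dots,\ba_N$, and set $\ha_i=(1,\ba_i)$ and
$A=\{\ha_i\}_{i=0}^N$. Let $\N=\Z_{\geq0}$. For $l\in\Z^N$ put $|l|=\sum_{i=1}^N l_i$,
$l\cdot\ba=\sum_{i=1}^N l_i\ba_i$, and
\[ m(l)=\frac{(-1)^{|l|}\,|l|!}{l_1!\cdots l_N!}\quad\text{if $l\in\N^N$},\qquad
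m(l)=0\quad\text{otherwise.} \]
We study the series
\begin{equation}
\Phi(t)=\sum_{l\cdot\ba=0}m(l)\,t_1^{l_1}\cdots t_N^{l_N}\qquad\text{and}\qquad
F(t)=\frac{\Phi(t)}{\Phi(t^p)}.
\end{equation}
With $t_i=\lambda_i/\lambda_0$, the series $\lambda_0^{-1}\Phi$ solves the $A$-hypergeometric system
with parameter $-\ha_0$. We denote by $\Phi_s$ the sum of the terms of $\Phi$ of degree less
than~$p^s$.

Let $\Omega$ be a completed algebraic closure of $\Q_p$, let $W\subset\Omega$ be the completed ring
of integers of the maximal unramified extension of $\Q_p$, and let $\F=W/pW$. For a polynomial
$G\in W[t]$ with $|G(0)|_p=1$, put
\[ \D_G=\{t\in\Omega^N\mid\text{$|t_i|_p\leq1$ for all $i$, and $|G(t)|_p=1$}\},\qquad
\D_+=\D_{\Phi_1}. \]
Each $\D_G$ contains the open unit polydisk, on which $F$ converges. Adolphson and
Sperber \cite[Theorem~1.4]{AS} proved that $F$ has an analytic continuation to $\D_+$ if $p\neq2$ and
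$\ba_0$ is the only interior lattice point of $\Delta$. We determine exactly when this conclusion
holds.

If $0$ is a vertex of $\Delta$ or lies outside $\Delta$, then $\Phi$ is a rational function, and we
set this case aside. Otherwise $\Phi$ involves only the $\ba_i$ that lie on the smallest face of
$\Delta$ containing $0$. We discard the other points and replace $\Z^n$ by the lattice generated by
those that remain. So there is no loss in assuming, as we do from now on, that
\begin{equation}\label{norm}
\text{$n\geq1$, the $\ba_i$ generate $\Z^n$, and $0$ is an interior point of $\Delta$.}
\end{equation}
Then $l\cdot\ba=0$ for some $l\in\Z_{>0}^N$, and so every point of $\Z^n$ has the form $l\cdot\ba$
with $l\in\N^N$.

Let $U$ be the set of interior lattice points of $\Delta$ and let $h=\#U$. Define a directed graph
$\Gamma_p$ with vertex set $U$ by drawing an arrow $u\to v$ whenever $pv-u$ is a sum of $p-1$ of the
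points $\ba_0,\dots,\ba_N$, repetitions allowed. There is always a loop at~$0$. Closed paths are
understood to have positive length, and loops count as closed paths.

\begin{theorem}\label{main}
For every prime $p$, the ratio $F$ has an analytic continuation to $\D_+$ if and only if
\begin{equation}\label{C}
\text{no closed path in $\Gamma_p$ passes through a vertex other than $0$.}
\end{equation}
When this holds, $F$ takes unit values on $\D_+$, and every $\D_G$ to which $F$ continues is
contained in $\D_+$.
\end{theorem}

\begin{corollary}\label{cor}
If $U=\{0\}$, then $F$ continues to $\D_+$ for all $p$. If $U\neq\{0\}$, it does so for only finitely
many $p$, and for no $p$ if some nonzero $\ba_i$ lies in $U$.
\end{corollary}

{\bf Example:} For positive integers $a,b$, the series
\begin{equation}\label{ex}
\sum_{j=0}^\infty\frac{((a+b)j)!}{(aj)!\,(j!)^b}\,z^j
\end{equation}
comes from a simplex with $\lceil a/b\rceil$ interior lattice points. Condition \eqref{C} holds for
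all $p\leq b$, however large $a$ is. For $(a,b)=(5,4)$, the ratio continues to $\D_+$ precisely when
$p\in\{2,3,7,13,17\}$. These assertions are checked in Section~6.

Theorem~\ref{main} rests on a result that describes what replaces the ratio in general. Give
$W[[t]]$ the Gauss norm, and let $K$ be the completion of its fraction field. The field of analytic
elements is the closure $E\subset K$ of the fraction field of $W[t]$. Put
$f=1+\sum_{i=1}^Nt_ix^{\ba_i}$. The Hasse-Witt matrix $H=(H_{uv})_{u,v\in U}$ has as its entry
$H_{uv}\in\F_p[t]$ the coefficient of $x^{pv-u}$ in $f^{p-1}$ modulo $p$. The rank of
\[ H_s=H(t)H(t^p)\cdots H(t^{p^{s-1}}) \]
is independent of $s$ for $s\geq h$. We call it the stable rank and denote it by $r$.

\begin{theorem}\label{order}
For every prime $p$, the series $\Phi(t),\Phi(t^p),\dots,\Phi(t^{p^{r-1}})$ are linearly independent
over $E$, and $\Phi(t^{p^r})$ lies in their span. This span is also the $E$-span of $\Phi$ and its
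partial derivatives of all orders. The ratio $F$ continues to some $\D_G$ if and only if $r=1$.
\end{theorem}

We also show that $r=h$ for all $p$ congruent to $1$ modulo a suitable integer
(Proposition~\ref{full}). We do not know whether $r=h$ for all large $p$.

{\bf Remark:} The earlier results on this continuation that we know of give sufficient conditions.
For the constant terms of the powers of a Laurent polynomial over $\Z_p$ with one interior lattice
point, Samol and van Straten \cite{SvS} proved congruences of Dwork's type \cite{D1}, and Mellit and
Vlasenko \cite{MV} obtained the continuation for all $p$. So the case $U=\{0\}$ of
Theorem~\ref{main} is essentially known, even for $p=2$. For several interior points, Beukers and
Vlasenko \cite{BV1,BV2} continue a matrix of ratios when $p$ is odd and $H$ is invertible; see also
\cite{AS3}. Delaygue \cite[Theorem~3]{De} characterized the factorial ratios that satisfy Lucas
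congruences for almost all $p$, a property modulo $p$ which does not imply continuation at a given
prime (see Section~6). What is new here is the necessity of \eqref{C}, its sufficiency when $h>1$,
the maximality of $\D_+$, and the exact order in Theorem~\ref{order}, with no hypothesis on $H$.

The contraction argument of Section~3 descends from Dwork \cite{D2} by way of \cite{AS}, and we apply
it to the Cartier matrix of \cite{BV1}. Theorem~\ref{order} is in the spirit of the work of
Tsuzuki \cite{T} and D'Addezio \cite{DA} on the minimal slope part of an irreducible $F$-isocrystal.
We do not use that theory. Our proofs depend instead on the $p$-adic behavior of multinomial
coefficients, and need no nondegeneracy of $f$ modulo~$p$.

Throughout, $q=p^s$, a bar denotes reduction modulo $p$, and $\theta_i=t_i\partial/\partial t_i$. We
write $\sigma$ for the isometric endomorphism of $K$ that is the Frobenius automorphism on $W$ and
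sends $t_i$ to $t_i^p$. Thus $F=\Phi/\Phi^\sigma$ and $\theta_i\sigma=p\sigma\theta_i$.

\section{Hasse-Witt matrix}

We first relate $H$ to $\Gamma_p$. Since $\binom{p-1}{b}\equiv(-1)^b\pmod p$, the entry $H_{uv}$ is
the sum of the terms $\overline{m(k)}\,t^k$ over $k\in\N^N$ with $|k|\leq p-1$ and $k\cdot\ba=pv-u$.
None of these terms vanishes, so $H_{uv}\neq0$ exactly when $u\to v$ is an arrow.

\begin{lemma}\label{paths}
For $u,v\in U$ we have
\begin{equation}\label{Hs}
(H_s)_{uv}=\sum_{\substack{k\in\N^N,\ |k|<q\\ k\cdot\ba=qv-u}}\overline{m(k)}\,t^k.
\end{equation}
This is nonzero if and only if $\Gamma_p$ has a path of length $s$ from $u$ to $v$. Moreover,
$\bar F=\bar\Phi_1$ if and only if no closed path contains both $0$ and another vertex.
\end{lemma}

\begin{proof}
Expanding the product $H_s$ gives one term for each path $u=u_0,\dots,u_s=v$ and each choice of
$k^{(0)},\dots,k^{(s-1)}\in\N^N$ with $|k^{(j)}|\leq p-1$ and $k^{(j)}\cdot\ba=pu_{j+1}-u_j$. Put
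$k=\sum_jp^jk^{(j)}$. Then $|k|<q$ and $k\cdot\ba=qv-u$, and by Lucas's theorem the term is
$\overline{m(k)}\,t^k\neq0$. The $k^{(j)}$ are the base $p$ digits of $k$, so $k$ determines both them
and the path. Hence no two terms cancel.

Conversely, let $k$ index a nonzero term of \eqref{Hs}. By Kummer's theorem its digits satisfy
$|k^{(j)}|\leq p-1$. Put $u_0=u$ and $u_{j+1}=(u_j+k^{(j)}\cdot\ba)/p$. Then $u_s=v$, so the $u_j$ are
lattice points by descending induction. They are interior to $\Delta$ by ascending induction. Thus
$k$ comes from a path, which proves the first two assertions.

In particular $(H_s)_{00}=\bar\Phi_s$, and the constant path at $0$ contributes
$\prod_{j<s}\bar\Phi_1^{p^j}$ to it. The equality $\bar F=\bar\Phi_1$ is equivalent to
$\bar\Phi=\prod_{j\geq0}\bar\Phi_1^{p^j}$, that is, to $\bar\Phi_s=\prod_{j<s}\bar\Phi_1^{p^j}$ for all
$s$. This says that every closed path at $0$ is constant.
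\end{proof}

Since $(H_s)_{00}\neq0$, we always have $r\geq1$.

\begin{lemma}\label{equiv}
Condition \eqref{C} holds if and only if $r=1$ and $\bar F=\bar\Phi_1$.
\end{lemma}

\begin{proof}
Assume \eqref{C}. Then $\bar F=\bar\Phi_1$ by Lemma~\ref{paths}. In a path $u_0,\dots,u_{2h}$, a vertex
is repeated among $u_0,\dots,u_h$ and also among $u_h,\dots,u_{2h}$. Both repeated vertices are $0$,
and the path is constant between two visits to $0$, so $u_h=0$. Therefore
$(H_{2h})_{uv}=(H_h)_{u0}(H_h)_{0v}^q$ with $q=p^h$, and $r=1$.

Now suppose that $\bar F=\bar\Phi_1$ and that a closed path of length $s$ passes through $v\neq0$.
Repeating the path, we may take $s\geq h$. By Lemma~\ref{paths}, $(H_s)_{00}$ and $(H_s)_{vv}$ are
nonzero while $(H_s)_{0v}(H_s)_{v0}=0$. So $H_s$ has a nonzero $2\times2$ minor, and $r\geq2$.
\end{proof}

The next result is proved by isolating an extremal monomial, as in Wan \cite{W} and \cite{AS2}.

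\begin{proposition}\label{full}
There is a positive integer $d_0$, depending only on $A$, such that $r=h$ whenever
$p\equiv1\pmod{d_0}$.
\end{proposition}

\begin{proof}
Choose $w\in{\mathbb R}^{N+1}$ generic. For $v\in U$, the function $w\cdot\beta$ has its minimum on the
polytope $\{\beta\in{\mathbb R}_{\geq0}^{N+1}\mid\sum_i\beta_i\ha_i=(1,v)\}$ at a unique point
$\beta(v)$, which is rational. Let $d_0$ be a common denominator of the $\beta(v)$.

Give a monomial $t^k$ of $H_{uv}$ the weight $w\cdot\kappa$, where $\kappa=(p-1-|k|,k)$. The point
$(\kappa+\beta(u))/p$ lies in the polytope attached to $v$. Hence
$w\cdot\kappa\geq p\,w\cdot\beta(v)-w\cdot\beta(u)$, with equality only if $\kappa=p\beta(v)-\beta(u)$.
If $p\equiv1\pmod{d_0}$, equality occurs for $u=v$. For $u\neq v$ it would make $\beta(v)-\beta(u)$ a
nonzero integer vector. Then $\beta(u)$ and $\beta(v)$ would be distinct unit vectors, and $\kappa$
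would have a negative entry. So the expansion of $\det H$ has exactly one term of least weight, and
$\det H\neq0$.
\end{proof}

\section{Contraction mapping}

Let $\OO_E$ and $\OO_K$ be the valuation rings of $E$ and $K$. Both have uniformizer $p$. For $G$ as
in Section~1, let $R_G\subset\OO_E$ be the closure of $W[t,1/G]$ in $W[[t]]$ for the Gauss norm. Since
$\F[t,1/\bar G]$ embeds in $\F[[t]]$, we have $R_G\cap pW[[t]]=pR_G$ and $R_G/pR_G=\F[t,1/\bar G]$. The
ring $R_G$ is stable under the $\theta_i$, and under $\sigma$ because $G^\sigma\equiv G^p\pmod p$.

A series $\phi\in W[[t]]$ continues analytically to $\D_G$ if and only if $\phi\in R_G$. Indeed, the
analytic functions on the affinoid $\D_G$ form the completion of $\Omega[t,1/G]$ for the supremum norm,
and that norm is the Gauss norm of the Taylor series at $0$. So $\phi$ continues if and only if, for
each $e$, some $G^d\phi$ is within $|p^e|_p$ of a polynomial. This polynomial may be taken to be a
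truncation of $G^d\phi$, which has coefficients in $W$.

Let $M^\circ$ be the set of lattice points interior to the real cone generated by $A$. We regard $U$
as a subset of $M^\circ$ through $u\mapsto(1,u)$. For $\rho=(\rho_0,u)\in M^\circ$, expand
$(\rho_0-1)!\,x^uf^{-\rho_0}$ in powers of $t$ and let $\xi_\rho\in\Z[[t]]$ be its constant term in
$x$. Up to sign these are the contiguous series of \cite[Section~3]{AS}. For $u\in U$ we have
\[ \xi_u=\sum_{l\cdot\ba=-u}m(l)\,t^l, \]
and in particular $\xi_0=\Phi$.

For a closed subring $R$ of $\OO_K$, let $S(R)$ be the module of column vectors over $R$, indexed by
$M^\circ$, whose entries tend to $0$. Since $(\rho_0-1)!$ divides $\xi_\rho$, the vector
$\xi=(\xi_\rho)$ lies in $S(\OO_K)$. We use vectors tending to zero, and not bounded ones, in order to
include $p=2$. The expansion in the next proof is that of \cite[Section~3]{BV1}.

\begin{lemma}\label{B}
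There is an $M^\circ\times M^\circ$ matrix $B$ over $\Z_p[t]$ with $\xi=B\xi^\sigma$, such that each
column has finitely many nonzero entries, the columns not indexed by $U$ are divisible by $p$, and the
$U\times U$ block reduces to $H$.
\end{lemma}

\begin{proof}
Write $f^p=f^\sigma(x^p)-pg$. The Laurent polynomial $g$ is supported in $p\Delta$ and vanishes at
$t=0$. Let $\rho=(\rho_0,u)$ and $b=\lceil\rho_0/p\rceil$. The binomial series gives
\[ \frac{(\rho_0-1)!\,x^u}{f^{\rho_0}}=\sum_{j\geq0}\frac{p^j}{j!}\,\frac{(\rho_0-1)!}{(b-1)!}\,
x^uf^{pb-\rho_0}g^j\cdot\frac{(b+j-1)!}{f^\sigma(x^p)^{b+j}}. \]
Only the monomials $x^{pv}$ of $x^uf^{pb-\rho_0}g^j$ affect the constant term, and they all have
$\nu=(b+j,v)\in M^\circ$. So $\xi=B\xi^\sigma$, where $B_{\rho\nu}$ is the coefficient of $x^{pv}$ in
\[ \frac{p^j}{j!}\,\frac{(\rho_0-1)!}{(b-1)!}\,x^uf^{pb-\rho_0}g^j\qquad(j=\nu_0-b\geq0), \]
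and $B_{\rho\nu}=0$ if $\rho_0>p\nu_0$. If $\nu_0>1$, then either $j\geq1$ and $p^j/j!\in p\Z_p$, or
$b\geq2$ and $(\rho_0-1)!/(b-1)!$ contains the factor $p(b-1)$. The case $\rho_0=\nu_0=1$ gives $H$.
\end{proof}

It follows that $\alpha(\eta)=B\eta^\sigma$ maps $S(R)$ to itself for $R=R_G$, $\OO_E$ and $\OO_K$. We
have $\alpha^s(\eta)=B_s\eta^{\sigma^s}$, where $B_s=BB^\sigma\cdots B^{\sigma^{s-1}}$. The
$U\times U$ block of $\bar B_s$ is $H_s$. The columns of $\bar B_s$ outside $U$ vanish, and the others
form the matrix $\bar B'H_{s-1}^\sigma$, where $B'$ is the $M^\circ\times U$ block of $B$. So $\bar B_s$
has rank $r$ for $s>h$. The column spaces of the $\bar B_s$ over $\F(t)$ decrease with $s$. Hence for
$s>h$ they are all equal, and they project isomorphically onto the column space of $H_s$.

We may therefore fix a set $I\subseteq U$ of $r$ elements such that the rows of $H_s$ indexed by $I$
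are linearly independent for every $s>h$. If $r=1$ we take $I=\{0\}$. For any matrix or vector $Y$,
let $Y_I$ denote its rows indexed by $I$. There are unique matrices $\bar X$ and $\bar\Lambda$ over
$\F(t)$, of sizes $M^\circ\times I$ and $I\times I$, with $\bar X_I=1$ and
\begin{equation}\label{Xbar}
\bar B_s=\bar X\,(\bar B_s)_I\quad(s>h),\qquad\bar B\bar X^\sigma=\bar X\bar\Lambda.
\end{equation}
The matrix $\bar X$ has finitely many nonzero entries. The matrix $\bar\Lambda$ is invertible, because
$\bar B_{s+1}=\bar X\bar\Lambda(\bar B_s)_I^\sigma$ has rank $r$.

\begin{proposition}\label{fixed}
Let $R=\OO_E$, or let $R=R_G$ and assume that $\bar X$, $\bar\Lambda$ and $\bar\Lambda^{-1}$ have
entries in $R/pR$. Then there are a matrix $X$ over $R$ and a matrix $\Lambda\in{\rm GL}_r(R)$ such
that
\[ \xi=X\xi_I\qquad\text{and}\qquad\xi_I=\Lambda\xi_I^\sigma. \]
\end{proposition}

\begin{proof}
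Let $T$ be the set of lifts $X$ of $\bar X$ that have columns in $S(R)$ and satisfy $X_I=1$. It is a
nonempty complete metric space. For $X\in T$ and $s\geq1$, the matrix
$\Lambda_s(X)=(B_sX^{\sigma^s})_I$ reduces to
$\bar\Lambda\bar\Lambda^\sigma\cdots\bar\Lambda^{\sigma^{s-1}}$, so it is invertible over $R$. By
\eqref{Xbar}, the formula $\beta(X)=BX^\sigma\Lambda_1(X)^{-1}$ defines a map from $T$ to itself, and
$\beta^s(X)=B_sX^{\sigma^s}\Lambda_s(X)^{-1}$.

Fix $s>h$, and let $X$ and $X'=X+p^eY$ lie in $T$, with $e\geq1$. Put $Z=(B_sY^{\sigma^s})_I$. By
\eqref{Xbar} we have $B_sY^{\sigma^s}\equiv\beta^s(X)Z\pmod p$. Therefore
\[ B_s(X')^{\sigma^s}\equiv\beta^s(X)\big(\Lambda_s(X)+p^eZ\big)=\beta^s(X)\Lambda_s(X')
\pmod{p^{e+1}}, \]
so $\beta^s(X')\equiv\beta^s(X)\pmod{p^{e+1}}$. Thus $\beta^s$ is a contraction, and its unique fixed
point $X$ is fixed by $\beta$. With $\Lambda=\Lambda_1(X)$ we get $BX^\sigma=X\Lambda$.

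Consider the projection $\pi(\eta)=\eta-X\eta_I$ of $S(\OO_K)$. Its kernel $X\OO_K^I$ is stable under
$\alpha$, so $\pi\alpha^s=\pi\alpha^s\pi$. By \eqref{Xbar}, $\pi\alpha^s\equiv0\pmod p$. Since
$\alpha(\xi)=\xi$, we have $\pi\xi=\pi\alpha^s(\pi\xi)$, and this forces $\pi\xi=0$. Finally,
$\xi=B\xi^\sigma=X\Lambda\xi_I^\sigma$, and the rows indexed by $I$ give $\xi_I=\Lambda\xi_I^\sigma$.
\end{proof}

\begin{corollary}\label{suff}
If $r=1$, then $F$ is a unit of $R_G$ for $G=\Phi_{h+1}\Phi_{h+2}$. If \eqref{C} holds, then $F$ is a
unit of $R_{\Phi_1}$.
\end{corollary}

\begin{proof}
Suppose $r=1$. By \eqref{Xbar}, $\bar X$ is the column of $\bar B_{h+1}$ indexed by $0$, divided by
$\bar\Phi_{h+1}$, and $\bar\Lambda=\bar\Phi_{h+2}/\bar\Phi_{h+1}^p$. So Proposition~\ref{fixed} applies
to $R_G$ and gives $F=\Lambda\in R_G^\times$. Under \eqref{C}, Lemmas~\ref{paths} and~\ref{equiv} show
that $r=1$ and that $\bar G$ is a power of $\bar\Phi_1$, so $R_G=R_{\Phi_1}$.
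\end{proof}

\section{Linear independence}

Proposition~\ref{fixed} shows that the $\xi_\rho$ span a space of dimension at most $r$ over $E$. We now
prove that the dimension is exactly $r$. This cannot be seen modulo $p$, since $\Phi$ may be congruent
to $1$ when $r>1$. We work modulo a fixed higher power of $p$, and examine coefficients whose exponents
have the form $k+qj$.

For $k,y\in\N^N$ one has
\begin{equation}\label{phi}
m(k+y)=m(k)m(y)\phi_k(y),\qquad
\phi_k(y)=\frac{\prod_{b=1}^{|k|}(1+|y|/b)}{\prod_{i=1}^N\prod_{b=1}^{k_i}(1+y_i/b)}.
\end{equation}
Wilson's theorem gives $(pb)!/((-p)^bb!)\in1+p\Z_p$ for all $b\in\N$, and therefore
\begin{equation}\label{wilson}
m(qj)/m(j)\in1+p\Z_p\qquad(j\in\N^N).
\end{equation}

\begin{lemma}\label{mult1}
Let $j\in\N^N$, and let $k\in\Z^N$ satisfy $|k|\geq0$ and $k_i<q$ for all $i$. Then $m(k+qj)/m(j)$ lies
in $\Z_p$. It is congruent modulo $p$ to $m(k)$ if $k\in\N^N$ and $|k|<q$, and to $0$ otherwise.
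\end{lemma}

\begin{proof}
If $k\in\N^N$ and $|k|<q$, every factor of $\phi_k(qj)$ lies in $1+p\Z_p$, and we apply \eqref{phi} and
\eqref{wilson}. In the remaining case we may assume that $l=k+qj$ lies in $\N^N$. Put
$b=\lfloor|k|/q\rfloor$ and $\epsilon_i=-\lfloor k_i/q\rfloor$. These integers are nonnegative and not
all zero. In Legendre's formula
\[ \ord_pm(l)=\sum_{e\geq1}\Big(\lfloor|l|/p^e\rfloor-\sum_i\lfloor l_i/p^e\rfloor\Big) \]
all terms are nonnegative. The term $e=s$ is $b+|\epsilon|\geq1$. The terms with $e>s$ add up to the
order of $(|j|+b)!/\prod_i(j_i-\epsilon_i)!$, which is at least $\ord_pm(j)$.
\end{proof}

For $l\in\Z^N$ put $l_0=-1-|l|$, so that at least one of $l_0,\dots,l_N$ is negative. For
$0\leq i\leq N$ define
\[ m_i(l)=\frac{(-1)^{-1-l_i}(-1-l_i)!}{\prod_{0\leq\nu\leq N,\ \nu\neq i}l_\nu!} \]
if $l_i$ is the only negative one, and $m_i(l)=0$ otherwise. These are integers, and $m_0=m$.

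\begin{lemma}\label{mult2}
Let $l\in\Z^N$ and $j\in\Z_{>0}^N$, and put $j_0=-|j|$. Then, $p$-adically,
\[ \lim_{s\to\infty}\frac{m(l+qj)}{m(qj)}=\sum_{i=0}^N\frac{j_i}{j_0}\,m_i(l). \]
\end{lemma}

\begin{proof}
Write $[y]_b=1/((y+1)\cdots(y+b))$ for $b\geq0$, and $[y]_b=y(y-1)\cdots(y+b+1)$ for $b<0$. For large
$s$ the quotient equals $(qj_0)^{-1}\prod_{i=0}^N[qj_i]_{l_i}$. As $y\to0$ we have $[y]_b\to1/b!$ if
$b\geq0$, and $[y]_b/y\to(-1)^{-1-b}(-1-b)!$ if $b<0$. So the limit is $0$ if two of the $l_i$ are
negative, and it is $(j_i/j_0)m_i(l)$ if only $l_i$ is negative.
\end{proof}

\begin{proposition}\label{indep}
There is an integer $e\geq1$, depending only on $A$ and $p$, with the following property. If
$c=(c_u)_{u\in U}$ is a row vector over $W[t]$ and $\sum_uc_u\xi_u\equiv0\pmod{p^e}$, then
$\bar cH_s=0$ for all large $s$.
\end{proposition}

\begin{proof}
Write $c_u=\sum_\mu c_{u\mu}t^\mu$, and let $d$ bound the degrees of the $c_u$. We shall impose
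finitely many lower bounds on $e$, none depending on $c$.

{\it Step 1.} For $0\leq i\leq N$ form the formal Laurent series
\[ \Xi_i=\sum_{u\in U}c_u\sum_{l\cdot\ba=-u}m_i(l)\,t^l. \]
The inner sums are the expansions about $\ba_i$ that occur in \cite{AS2,BV2}. We show that
$\Xi_i\equiv0\pmod p$ for all $i$.

If $m_i(l)\neq0$ and $l\cdot\ba=-u$, then $(-l_i)\ha_i=(1,u)+\sum_{\nu\neq i}l_\nu\ha_\nu$, so $\ba_i$ is
interior to $\Delta$. Hence $\Xi_i=0$ when $\ba_i$ is on the boundary.

Let $j\in\Z_{>0}^N$ satisfy $j\cdot\ba=0$, and let $l\in\Z^N$. The coefficient of $t^{l+qj}$ in
$\sum_uc_u\xi_u$ is the sum of $c_{u\mu}m(l-\mu+qj)$ over the pairs $(u,\mu)$ with
$(l-\mu)\cdot\ba=-u$. Divide it by $m(qj)$ and let $s\to\infty$. By \eqref{wilson} and
Lemma~\ref{mult2},
\begin{equation}\label{Xi}
\sum_{i=0}^Nj_i\Xi_i\quad\text{has coefficients in }p^em(j)^{-1}W.
\end{equation}
By \eqref{norm}, these vectors $(j_0,\dots,j_N)$ span the space of rational linear relations among
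$\ha_0,\dots,\ha_N$. If $\ba_i$ is interior, there is such a relation expressing $\ha_i$ in terms of the
vertices of $\Delta$. So $\Xi_i$ is a rational linear combination of finitely many of the series
\eqref{Xi}, and the combination depends only on $A$. For $e$ large enough we obtain
$\Xi_i\equiv0\pmod p$.

{\it Step 2.} For each $v\in U$ choose $j^{(v)}\in\N^N$ with $j^{(v)}\cdot\ba=-v$, and require that
$e>\ord_pm(j^{(v)})$. Fix $v\in U$ and $k\in\N^N$. By \eqref{Hs}, the coefficient of $t^k$ in
$(\bar cH_s)_v$ is the reduction of
\[ C=\sum c_{u\mu}\,m(k-\mu), \]
where the sum is over the pairs $(u,\mu)$ with
\begin{equation}\label{pairs}
(k-\mu)\cdot\ba=qv-u,\qquad k-\mu\in\N^N,\qquad|k-\mu|<q.
\end{equation}
We show that $C\equiv0\pmod p$ once $s$ exceeds a bound independent of $k$.

Suppose first that $|k|\geq d$ and that $k_i<q$ for all $i$. The coefficient of $t^{k+qj^{(v)}}$ in
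$\sum_uc_u\xi_u$ is the sum of $c_{u\mu}m(k-\mu+qj^{(v)})$ over the pairs satisfying the first condition
in \eqref{pairs}. Divide it by $m(j^{(v)})$. The result is divisible by $p$, by the choice of $e$, and
it is congruent to $C$ by Lemma~\ref{mult1}.

In the remaining cases we may assume that some pair satisfies \eqref{pairs}, so $|k|<q+d$. Then
$k=l+q{\bf e}_i$ with $l\in\N^N$, $|l|<d$ and $0\leq i\leq N$, where ${\bf e}_1,\dots,{\bf e}_N$ are the
unit vectors and ${\bf e}_0=0$. Put $l'=l-\mu$. The first condition in \eqref{pairs} reads
$l'\cdot\ba+u=q(v-\ba_i)$. Its left side lies in a finite set independent of $s$, so for large $s$ both
sides vanish. For large $s$ the other two conditions say that $l'_i$ is the only negative number among
$l'_0,\dots,l'_N$. In that case $m(k-\mu)\equiv m_i(l')\pmod p$. Indeed, since
$\binom{q-1}{b}\equiv(-1)^b$, both are congruent to
\[ \frac{(q-1)!}{(q+l'_i)!\,\prod_{0\leq\nu\leq N,\ \nu\neq i}l'_\nu!}. \]
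So $C$ is congruent to the coefficient of $t^l$ in $\Xi_i$, which is divisible by $p$ by Step~1.
\end{proof}

\begin{corollary}\label{basis}
The series $\xi_u$, $u\in I$, are linearly independent over $E$.
\end{corollary}

\begin{proof}
Scale a nontrivial relation so that its coefficients lie in $\OO_E$ and one of them is a unit.
Approximate the coefficients modulo $p^e$ by rational functions, and multiply by a common denominator
in $W[t]\setminus pW[t]$. This gives a vector $c$ as in Proposition~\ref{indep}, supported on $I$, with
$\bar c\neq0$. Then $\bar cH_s=0$ for large $s$, contrary to the choice of $I$.
\end{proof}

It remains to recover all the $\xi_\rho$ from $\Phi$. Let $\ell_1,\dots,\ell_g$ be integral linear forms
that define the facets of the cone generated by $A$ and are positive on $M^\circ$. We use the standard
fact that
\begin{equation}\label{deep}
\text{$\rho\in\ha_0+\N A$ whenever $\rho\in\Z^{n+1}$ and all $\ell_j(\rho)$ are large enough.}
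\end{equation}
To see this, note that the lattice points of the cone form a set $Z+\N A$ with $Z$ finite. Since
$\Z A=\Z^{n+1}$, some translate of $Z$ lies in $\ha_0+\N A$. The next proof is a familiar argument with
contiguity relations; compare \cite{Be}.

\begin{lemma}\label{gen}
If an $E$-subspace $V'$ of $K$ contains $\Phi$ and is stable under the $\theta_i$, then it contains every
$\xi_\rho$.
\end{lemma}

\begin{proof}
Put $t_0=1$. We have
\begin{equation}\label{contig}
\frac{\partial\xi_\rho}{\partial t_i}=-\xi_{\rho+\ha_i}\quad(1\leq i\leq N),\qquad
\sum_{i=0}^Nt_i\,\xi_{\rho+\ha_i}\,\ha_i=\xi_\rho\,\rho.
\end{equation}
The first relation and the initial coordinate of the second follow from the definition of $\xi_\rho$. The
other coordinates express the vanishing of the constant term of
$x_j\partial(x^uf^{-\rho_0})/\partial x_j$. In particular
$\xi_{\rho+\ha_0}=(\rho_0+\sum_i\theta_i)\xi_\rho$. So $\xi_\rho\in V'$ for all $\rho\in\ha_0+\N A$.

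Suppose that $\xi_\rho\notin V'$, and fix $j$. Apply $\ell_j$ to the second relation in \eqref{contig}.
Since $\ell_j(\rho)>0$, there is an $i$ with $\ell_j(\ha_i)>0$ and $\xi_{\rho+\ha_i}\notin V'$. Passing
from $\rho$ to $\rho+\ha_i$ increases $\ell_j$ and decreases none of the other forms. By repeating this
step we make all the $\ell_j(\rho)$ as large as we please, which contradicts \eqref{deep}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{order}$]
Let $V$ be the $E$-span of the $\xi_\rho$. By Proposition~\ref{fixed} and Corollary~\ref{basis}, it has
the basis $\xi_I$, and $\xi_I^\sigma=\Lambda^{-1}\xi_I$ with $\Lambda\in{\rm GL}_r(\OO_E)$. By
\eqref{contig} and Lemma~\ref{gen}, $V$ is the span of $\Phi$ and its derivatives.

Let $V'\subseteq V$ be the span of all the $\Phi^{\sigma^j}$. Choose a basis of the lattice
$\bigoplus_{u\in I}\OO_E\xi_u$ whose first members form a basis of $V'$, and arrange those members in a
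column $y$. In this basis the matrix of $\sigma$ lies in ${\rm GL}_r(\OO_E)$ and is block triangular, so
its diagonal blocks are invertible over $\OO_E$. Hence for every $s$ we have $y=P_sy^{\sigma^s}$ with
$P_s$ invertible over $\OO_E$, and
\[ \theta_iy\equiv(\theta_iP_s)P_s^{-1}y\pmod{p^s\OO_K}. \]
Being finite-dimensional over the complete field $E$, the space $V'$ is closed in $K$. So it is stable
under the $\theta_i$, and $V'=V$ by Lemma~\ref{gen}.

If $\Phi^{\sigma^j}$ lies in the span of $\Phi,\dots,\Phi^{\sigma^{j-1}}$, then that span is stable under
$\sigma$ and so equals $V$. Since $\dim V=r$, the first such $j$ is $r$. Finally, if $F$ continues to some
$\D_G$, then $F\in E$ and so $r=1$. The converse is Corollary~\ref{suff}.
\end{proof}

\section{Zeros of the ratio}

To pass from the condition $r=1$ to condition \eqref{C}, we show that a continuation of $F$ takes only
unit values.

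\begin{proposition}\label{unit}
If $F\in R_G$, then $F$ is a unit of $R_G$.
\end{proposition}

\begin{proof}
For $k\in\N^N$ with all $k_i<q$, define an operator on $W[[t]]$ by
\[ \psi_{s,k}\Big(\sum_lc_lt^l\Big)=\sum_l\sigma^{-s}(c_{k+ql})\,t^l. \]
It is continuous, preserves polynomials, and satisfies $\psi_{s,k}(ab^{\sigma^s})=\psi_{s,k}(a)b$. Since
$W[t,1/G^{\sigma^s}]$ is dense in $R_G$, it preserves $R_G$. From
$\Phi=FF^\sigma\cdots F^{\sigma^{s-1}}\Phi^{\sigma^s}$ we deduce that
\begin{equation}\label{psi}
\psi_{s,k}\Phi\in R_G\Phi.
\end{equation}
Put $Y_s=\psi_{s,0}\Phi=\sum_{l\cdot\ba=0}m(ql)t^l$. By \eqref{wilson} and \eqref{psi}, $Y_s=g_s\Phi$
with $g_s\in1+pR_G$.

Now fix $k\in\Z_{>0}^N$ with $k\cdot\ba=0$. By \eqref{phi}, for $q>|k|$,
\[ \psi_{s,k}\Phi=m(k)\sum_{l\cdot\ba=0}m(ql)\,\phi_k(ql)\,t^l. \]
The rational function $\phi_k$ has the Taylor expansion $1+\sum_i\gamma_iy_i+\cdots$ at the origin,
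where
\[ \gamma_i=\sum_{b=k_i+1}^{|k|}\frac1b. \]
These rational numbers are positive, because $N\geq2$. We have
$\phi_k(ql)=1+q\sum_i\gamma_il_i+O(q^2)$ $p$-adically, uniformly in $l$. So with
$\delta=\sum_i\gamma_i\theta_i$, the difference
\[ q^{-1}\big(m(k)^{-1}\psi_{s,k}\Phi-Y_s\big)-\big((\delta g_s)\Phi+g_s\,\delta\Phi\big) \]
tends to $0$ in the Gauss norm as $s\to\infty$. Divide it by $g_s\Phi$ and use \eqref{psi}. We find that
$\delta\Phi/\Phi$ is a limit of elements of $R_G[1/p]$, and so lies in $R_G[1/p]$.

Multiply $\delta$ by a positive integer, so that the $\gamma_i$ become positive integers. Then
$\eta=\delta\Phi/\Phi$ lies in $R_G[1/p]\cap W[[t]]=R_G$, and
\begin{equation}\label{ode}
\delta F=(\eta-p\eta^\sigma)F.
\end{equation}

Suppose that $F$ is not a unit. Then there is $\tau\in W^N$ with $\bar G(\bar\tau)\neq0$ and
$\bar F(\bar\tau)=0$. The substitution $t_i=\tau_iy^{\gamma_i}$ defines a homomorphism from $R_G$ to
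$W[[y-1]]$, under which $\delta$ becomes $y\,d/dy$. Let $F^*$ be the image of $F$. Its reduction is the
expansion of a rational function of $y$ that vanishes at $y=1$. This rational function is not zero: as
the $\gamma_i$ are positive, its value at $y=0$ is $\bar F(0)=1$. By the Weierstrass preparation theorem,
$F^*$ has a zero of finite order in the disk $|y-1|_p<1$. Its logarithmic derivative has a pole there,
which contradicts \eqref{ode}.
\end{proof}

\begin{lemma}\label{rigid}
If $\bar F$ is a unit of $\F[t,1/\bar\Phi_1]$, then $\bar F=\bar\Phi_1$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_b\in\F[t]$ be the distinct irreducible factors of $\bar\Phi_1$, normalized by
$g_j(0)=1$, and let $g$ be their product. Thus $\deg g\leq p-1$. By hypothesis
$\bar F/\bar\Phi_1=\prod_jg_j^{e_j}$ with $e_j\in\Z$. Let ${\mathfrak m}$ be the maximal ideal of
$\F[[t]]$. Since $\bar F\equiv\bar\Phi\equiv\bar\Phi_1\pmod{{\mathfrak m}^p}$, logarithmic
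differentiation gives
\[ \sum_je_j\,(\theta_ig_j)\,\frac{g}{g_j}\in{\mathfrak m}^p\qquad(1\leq i\leq N). \]
The left side is a polynomial of degree less than $p$, so it is zero. Hence $g_j$ divides
$e_j\theta_ig_j$. The latter polynomial has no constant term and has degree at most $\deg g_j$, so it
vanishes. As $0<\deg g_j<p$, some $\theta_ig_j$ is nonzero, and therefore $p$ divides $e_j$.

We now have $\bar F=\bar\Phi_1Q^p$ with $Q\in\F[[t]]$, that is, $\bar\Phi=\bar\Phi_1(Q\bar\Phi)^p$. Apply
the reduction of $\psi_{1,0}$. It fixes $\bar\Phi$ by \eqref{wilson}, and it sends $\bar\Phi_1$ to $1$.
We obtain $\bar\Phi=Q\bar\Phi$, so $Q=1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
If \eqref{C} holds, then $F$ is a unit of $R_{\Phi_1}$ by Corollary~\ref{suff}, so it continues to $\D_+$
and has unit values there. Conversely, suppose that $F\in R_{\Phi_1}$. Theorem~\ref{order} gives $r=1$,
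while Proposition~\ref{unit} and Lemma~\ref{rigid} give $\bar F=\bar\Phi_1$. So \eqref{C} holds by
Lemma~\ref{equiv}.

Finally, assume \eqref{C} and let $F\in R_G$. By Proposition~\ref{unit}, $\bar F=\bar\Phi_1$ is a unit of
$\F[t,1/\bar G]$. Hence $\bar\Phi_1$ divides a power of $\bar G$, and $\D_G\subseteq\D_+$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor}$]
Condition \eqref{C} is automatic if $U=\{0\}$. There is a loop at $v\in U$ exactly when
$(p-1)(1,v)\in\N A$. This holds for all large $p$ by \eqref{deep}, and for all $p$ if $v$ is one of
the~$\ba_i$.
\end{proof}

\section{Examples}

Let $n=b$, let $\ba_1,\dots,\ba_b$ be the unit vectors, and let $\ba_{b+1}=-(a,1,\dots,1)$. The relations
among these points are the multiples of $w=(a,1,\dots,1)\in\Z^{b+1}$. So $\Phi$ is the series \eqref{ex},
with $z=(-1)^{a+b}t^w$.

An interior lattice point can be written $\sum_\nu\beta_\nu\ba_\nu$ with $\min_\nu\beta_\nu=0$ and
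$\sum_\nu\beta_\nu<1$. Integrality forces $\beta_2=\dots=\beta_{b+1}=i/a$ and $\beta_1=0$ for some integer
$i$. Thus $U$ consists of the points $-i\ba_1$ with $0\leq i<a/b$, which we label by $i$. The exponents
that occur in $H_{ii'}$ are the vectors $k=jw+(i-pi'){\bf e}_1$ with
\begin{equation}\label{arrows}
j\geq0,\qquad k_1=aj+i-pi'\geq0,\qquad k_1+bj\leq p-1.
\end{equation}

{\bf Example:} Suppose $p\leq b$. Then \eqref{arrows} forces $j=0$, so every arrow has $i'\leq i/p$, and
\eqref{C} holds. Here $\Phi_1=1$, so $F$ is analytic on the whole closed unit polydisk. For each prime
this gives continuation for polytopes with arbitrarily many interior lattice points.

{\bf Example:} Let $(a,b)=(5,4)$. The vertices are $0$ and $1$, and there is always an arrow $1\to0$. So
\eqref{C} fails exactly when some arrow ends at $1$. By \eqref{arrows} this means that
$9j+i+1\leq2p\leq10j+2i$ for some $j\geq0$ and $i\in\{0,1\}$. The integers $p\geq2$ for which this has no
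solution are
\[ 2,\ 3,\ 4,\ 7,\ 8,\ 9,\ 12,\ 13,\ 17,\ 18,\ 22,\ 27. \]
The primes in this list are $2,3,7,13,17$.

For $p=11$ there is a loop at $1$ but no arrow $0\to1$. So the Lucas congruence $F\equiv\Phi_1\pmod{11}$
holds, by Lemma~\ref{paths}. Nevertheless $r=2$ by Lemma~\ref{equiv}, and $F$ continues to no~$\D_G$.

{\bf Example:} Let $(a,b)=(14,4)$ and $p=7$. By \eqref{arrows}, the only nonzero columns of $H$ are those
labeled $0$ and $2$. With $y=t_2t_3t_4t_5$, the block of $H$ on these two vertices is
\[ \begin{pmatrix}1&24y\\ t_1^2&360\,t_1^2y\end{pmatrix}. \]
Its determinant $336\,t_1^2y$ vanishes modulo $7$, so $r=1$. The loop at $2$ violates \eqref{C}. Hence $F$
continues to some $\D_G$ but not to $\D_+$, and the criteria of Theorems~\ref{main} and~\ref{order} are
distinct.

\end{document}
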